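# Quantum deformations of the Borel classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a complex simple group. Goncharov and Kislinskyi conjectured that each generator of degree $2d-1$ of the measurable cohomology of $G$ has a quantum deformation on configurations of flags, satisfying a multiplicative $(2d+1)$-term relation. For $d=2$ this is the pentagon relation of the quantum dilogarithm.

We prove that all measurable classes have quantum deformations, as additive cocycles, to all orders in $\hbar$. The reason is that the quantum forgetful maps are simultaneously conjugate to the classical ones.

We then prove that the multiplicative relation is obstructed for every $G$ and every $d\geq 3$. No non-constant skew-symmetric polylogarithm of six or more flags is the leading term of a solution, whatever the order of the factors. In particular, the seven-term relation of the trilogarithm has no multiplicative deformation.

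## 1 Summary

Let $G$ be a simple complex algebraic group of adjoint type, with flag variety $\mathcal B$. The ring $H^*_{\rm meas}(G,\mathbb R)$ is an exterior algebra on the Borel classes $b_{2d-1}$, where $d$ runs through the degrees of the basic invariant polynomials. The class $b_{2d-1}$ is represented by $G$-invariant functions of $2d$ flags. For $G={\rm PGL}_2$ the cocycle condition is Abel's five-term relation for the dilogarithm.

The spaces ${\rm Conf}_n=G\backslash\mathcal B^n$ have cluster quantizations [GS]. Goncharov and Kislinskyi showed that the flip of a quadrilateral gives a product of quantum dilogarithms deforming $b_3$. They conjectured [GK, Section 2, paragraph 13] that every $b_{2d-1}$ is deformed by an element $\mathbf B$ of the quantized algebra of ${\rm Conf}_{2d}$ such that

$$s_1^*\mathbf B\cdot s_3^*\mathbf B\cdots s_{2d+1}^*\mathbf B\cdot s_2^*\mathbf B\cdot s_4^*\mathbf B\cdots s_{2d}^*\mathbf B=1. \tag{1}$$

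Here $s_i$ forgets the $i$-th flag. Their first open case is the trilogarithm cocycle for ${\rm PGL}_3$.

The conjecture makes two assertions, and they have different answers.

* **Quantum deformations exist.** Every measurable class deforms to an additive cocycle of the quantized algebras. In fact every linear functional equation among invariant functions of flags deforms (Theorem 2.2).
* **Relation (1) fails for $d\geq3$.** It is obstructed at the second order for every non-constant skew-symmetric polylogarithm (Theorem 2.5). This includes the trilogarithm cocycle and the higher Grassmannian polylogarithms.

The word "deformation" is not defined in [GK]. We fix its meaning in Definitions 2.1 and 2.4, and list in paragraph 8 of Section 2 what our results leave open.

## 2 Introduction and main results

**1. Configurations of flags.** For a finite ordered set $I$, let $K_I$ be the field of $G$-invariant rational functions on $\mathcal B^I$. It equals $\mathbb C$ if $|I|\le2$. If $|I|\geq3$, the action of $G$ is generically free. An inclusion $I\subset J$ gives a map $s_{IJ}:K_I\to K_J$.

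Let $\mathcal C_I$ be the space of invariant smooth functions, each defined on some non-empty Zariski open subset of $\mathcal B^I$. These spaces form a complex with differential $\sum(-1)^is_i^*$. A cocycle $f$ gives the measurable group cocycle $f(g_0B,\dots,g_nB)$.

**2. The Poisson bracket.** Let $(\,,)$ be the Killing form of $\mathfrak g={\rm Lie}\,G$. It identifies the cotangent space of $\mathcal B$ at $x$ with the nilradical $\mathfrak n_x\subset\mathfrak g$. For a function $\phi$ on $\mathcal B^I$, let $\mu_i(\phi)\in\mathfrak n_{x_i}$ be its holomorphic differential in the $i$-th flag. If $\phi$ is invariant, then $\sum_i\mu_i(\phi)=0$. Set

$$\{\phi,\psi\}=\pi(d\phi,d\psi)=\sum_{i<j}\Big((\mu_i(\phi),\mu_j(\psi))-(\mu_j(\phi),\mu_i(\psi))\Big). \tag{2}$$

On invariant functions this is the fusion bracket of [AKM]. It is the cluster Poisson bracket, up to a non-zero constant. Indeed, fix the first and last flags in opposite position. Then (2) becomes the mixed product bracket on the remaining flags. By [LM, §1.3] this is the quotient of a product of standard Poisson–Lie brackets, which is the amalgamated cluster bracket of a fan triangulation [FG05], [GS].

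**3. Quantizations.**

**Definition 2.1.** A *quantization* consists of the following data.

* Star products on the spaces $K_I[[\hbar]]$, with commutator $c\hbar\{\,,\}+O(\hbar^2)$, where $c\ne0$.
* Unital algebra maps $s^\hbar_{IJ}=s_{IJ}+O(\hbar)$ for order-preserving injections $I\to J$, compatible with composition.

All coefficients of powers of $\hbar$ are (bi)differential operators with rational coefficients.

The cluster quantization [FG09], [GS] is an example. Put $q=e^{\hbar/2}$ and choose a cluster for each $|I|$. Weyl ordering turns the quantum torus into the Moyal product in logarithmic coordinates. A forgetful map is the inclusion of a quantum subtorus composed with mutations. The $\hbar$-expansion of a quantum mutation is the classical mutation composed with differential operators.

A quantization acts on $\mathcal C_I[[\hbar]]$ through holomorphic derivatives. One can also tensor it with its complex conjugate, which quantizes the underlying real Poisson manifold. All our results hold for both versions.

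**4. Additive deformations.**

**Theorem 2.2.** *For any quantization there are series of differential operators with rational coefficients $T_I=1+\hbar T_{I,1}+\hbar^2T_{I,2}+\dots$, depending only on $|I|$, such that $T_I(1)=1$ and*

$$s^\hbar_{IJ}\circ T_I=T_J\circ s_{IJ}\qquad\text{for all } I\subset J .$$

So any identity $\sum_I s_{IJ}\phi_I=0$ among invariant functions implies the quantum identity $\sum_I s^\hbar_{IJ}(T_I\phi_I)=0$. This applies to Abel's relation, to the seven-term relation [G95], and to the equations of [GR] and [MR] on $M_{0,n}$.

**Corollary 2.3.** *Every class in $H^n_{\rm meas}(G,\mathbb R)$ is represented by a skew-symmetric cocycle $f\in\mathcal C_{n+1}$. It extends to a series $f^\hbar=f+\hbar f^{(1)}+\dots$ such that*

$$\sum_{i=1}^{n+2}(-1)^i s_i^\hbar f^\hbar=0 .$$

*The quantum complex $\mathcal C_\bullet[[\hbar]]$ is isomorphic to the trivial deformation of the classical one.*

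**5. Multiplicative deformations.** Let $f$ be an invariant function of $N-1$ flags, possibly multivalued. Let $\Omega\subset\mathcal B^N$ be a product of small balls on which branches $f_i$ of $(-1)^is_i^*f$ are defined. Let $\prec$ be any total order on $\{1,\dots,N\}$.

**Definition 2.4.** A *multiplicative deformation* of $f$ is a collection of series $L_1,\dots,L_N$ such that the $\prec$-ordered product of the elements $\exp_\star(s_i^\hbar L_i)$ is a scalar on $\Omega$. The coefficients of $L_i$ are arbitrary invariant smooth functions of the flags other than the $i$-th. The series must have one of two forms:

(a) $L_i=\hbar^m\big(f_i+O(\hbar)\big)$, with $m\geq0$;

(b) $L_i=\varepsilon\hbar^m\big(f_i+O(\hbar)\big)+O(\varepsilon^2)$, with $m\in\mathbb Z$.

In (b), $\varepsilon$ is a second formal parameter, and the coefficients of its powers are Laurent series in $\hbar$.

In both cases the Campbell–Hausdorff series converges, and the condition is that its sum is constant. We ask for less than (1): the relation is local, the order is arbitrary, and the factors need not come from one element.

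The usual normalization of the quantum dilogarithm is $m=-1$. In Section 3 we show that the pentagon relation gives a deformation of type (b).

**6. Polylogarithms.** A *logarithmic form* is a linear combination of forms $d\log r$ and $d\log\bar r$, with $r$ rational. Constants are polylogarithms of weight $0$. A germ $\phi$ is a *polylogarithm* of weight $\le w$ if $d\phi=\sum\phi_\alpha\omega_\alpha$, where the $\omega_\alpha$ are logarithmic forms and the $\phi_\alpha$ are polylogarithms of weight $\le w-1$. Its *symbol* is $\sigma(\phi)=\sum\sigma(\phi_\alpha)\otimes\omega_\alpha$, taken in the least possible weight.

We call a polylogarithm of several flags *skew-symmetric* if its symbol is. An example is the cocycle for $b_5$ on six points of $\mathbb P^2$ [G95], pulled back to flags:

$$\beta_5={\rm Alt}_6\,\mathcal L_3\!\left(\frac{\Delta(124)\Delta(235)\Delta(136)}{\Delta(125)\Delta(236)\Delta(134)}\right).$$

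Here $\mathcal L_3$ is the single-valued trilogarithm. The Grassmannian $d$-logarithms [G13] give examples in every weight.

**7. The main theorem.**

**Theorem 2.5.** *Let $N\geq7$. Let $f$ be a non-constant, invariant, skew-symmetric polylogarithm of $N-1$ flags, real-valued or holomorphic. Then $f$ has no multiplicative deformation, for any quantization and any order $\prec$.*

Taking $N=2d+1$, we see that for $d\geq3$ no such cocycle deforms to a solution of (1). In particular $\beta_5$ does not. Theorem 2.5 follows from Theorem 2.2 and a statement about Poisson brackets.

**Theorem 2.6.** *Let $N$ and $f$ be as in Theorem 2.5, and suppose that $\sum f_i$ is constant. Then*

$$Q=\sum_{i\prec k}\{f_i,f_k\} \tag{3}$$

*is not a sum $g_1+\dots+g_N$ of smooth functions on $\Omega$ with $g_j$ independent of the $j$-th flag. The same holds if a multiple of the complex conjugate bracket is added to $\{\,,\}$.*

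**8. What is not proved.** Theorem 2.2 is formal in $\hbar$. Theorem 2.5 does not treat leading terms which are not polylogarithms, or whose symbol is not skew-symmetric. It also does not exclude an isolated solution with $\log\mathbf B\sim\hbar^mf$, $m<0$, which belongs to no family of type (b). For such a solution the commutators are not small, so the cocycle condition is not the leading order of (1).

**9. Earlier work.** The pentagon relation is due to Faddeev and Kashaev [FK]. Goncharov [G26] defined quantum deformations of all multiple polylogarithms as scalar functions. Non-commutative relations such as (1) are a different question. Relation (1) has the shape of the polygon equations of [DM], see also [MM], but the solutions studied there are not elements of quantized configuration spaces.

For the star products which Li-Bland and Ševera [LS] build from an associator, one can take $T=1$, since associators are compatible with inserting a unit. Theorem 2.2 holds for every quantization, so no comparison of their construction with the cluster one is needed.

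Representatives of measurable classes on flags are due to Monod [M]. Skew-symmetric ones, continuous on generic tuples, are due to Bucher and Savini [BS]. We adapt their spectral sequence argument to get smooth ones. The generic cone in Lemma 4.1 is Suslin's device. The obstruction (3) is modelled on Drinfeld's order-by-order analysis of associators [D].

## 3 The simplest example: $G={\rm PGL}_2$

The space ${\rm Conf}_5$ has five cluster coordinates $X_i=e^{u_i}$, $i\in\mathbb Z/5$, with $X_{i-1}X_{i+1}=1+X_i$. They are the pull backs of the cross-ratio, listed in the order of (1).

Quantize by $[u_1,u_2]=\hbar$, and put $q=e^{\hbar/2}$. The quantum dilogarithm $\Psi_q(X)=\prod_{k\geq0}(1+q^{2k+1}X)^{-1}$ has the expansion

$$\log\Psi_q(e^u)=\hbar^{-1}h(u)+O(\hbar),\qquad h(u)=-{\rm Li}_2(-e^u).$$

Let $r$ be the automorphism $(u_1,u_2)\mapsto(u_2,-u_1)$. By the pentagon relation, the automorphism $\gamma={\rm Ad}\,\Psi_q(e^{u_2})\circ r$ has order five [FK], [FG09]. It sends $u_i$ to $u_{i+1}$.

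Put $\lambda=1+\varepsilon$. The elements $\lambda u_1,\lambda u_2$ have commutator $\lambda^2\hbar$, and $r$ commutes with this rescaling. So $\gamma_\lambda={\rm Ad}\,\Psi_{q^{\lambda^2}}(e^{\lambda u_2})\circ r$ also has order five. Set

$$\mathbf B(u)=\Psi_{q^{\lambda^2}}(e^{\lambda u})\big/\Psi_q(e^u).$$

Then $\gamma_\lambda={\rm Ad}\,\mathbf B(u_2)\circ\gamma$. Taking fifth powers, we find that $\mathbf B(u_2)\mathbf B(u_3)\cdots\mathbf B(u_6)$ is central, hence a scalar. Moreover,

$$\log\mathbf B=\varepsilon\hbar^{-1}\Big(2{\rm Li}_2(-X)+\log X\log(1+X)+O(\hbar)\Big)+O(\varepsilon^2).$$

The leading term is twice the Rogers dilogarithm, a skew-symmetric polylogarithm. So Definition 2.4 is satisfied for $N=5$, and Theorem 2.5 does not extend to that case.

## 4 Rigidity of the forgetful maps

**1. Generic tuples.** Let $\mathcal E$ be a finite set of irreducible invariant divisors in various powers $\mathcal B^m$. We assume that it contains the components of the complement of the open orbit in $\mathcal B^2$. Let $U_J\subset\mathcal B^J$ consist of the tuples none of whose subtuples, in any order, lies on a divisor of $\mathcal E$.

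Then $U_J=\mathcal B^J$ for $|J|\le1$. For $|J|\geq2$ the variety $U_J$ is affine, since it is the complement of a divisor in the smooth affine variety of pairwise opposite flags.

For $m\geq3$, arbitrarily small invariant open subsets of $\mathcal B^m$ are principal $G$-bundles over affine varieties. Their complements are divisors. It follows that, for every $m$, each proper closed invariant subset of $\mathcal B^m$ lies in an invariant divisor.

Call $\mathcal E$ *saturated* if, for every $J$ and every $u\in U_J$, the tuple $(*,u)$ lies in $U_{*\sqcup J}$ for a generic flag $*$. Every $\mathcal E$ is contained in a saturated set. Indeed, take a divisor of $\mathcal E$ in $\mathcal B^m$ and a projection to $\mathcal B^{m-1}$. The points whose whole fibre lies in the divisor form a proper closed invariant subset. Add to $\mathcal E$ the components of an invariant divisor containing it. This process stops, since $m$ decreases.

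**Lemma 4.1.** *Let $\mathcal E$ be saturated, and fix $I$. Let $F$ be a quasi-coherent sheaf on $U_I$ whose pull back to each $U_J$, $J\supset I$, has no higher cohomology. Then the complex*

$$0\to\Gamma(U_I,F)\to\bigoplus_{|J\setminus I|=1}\Gamma(U_J,F)\to\bigoplus_{|J\setminus I|=2}\Gamma(U_J,F)\to\cdots$$

*is exact. Here $J$ runs through the isomorphism classes of ordered sets containing $I$, and the differential is the alternating sum of insertions of a new point.*

*Proof.* Consider the free abelian sheaves $\mathbb Z[U_J]$ on the Zariski site of smooth $U_I$-schemes. They form a complex $\dots\to\bigoplus\mathbb Z[U_J]\to\mathbb Z[U_I]\to0$.

A cycle in a stalk involves finitely many points of the $U_J$ over a local ring. By saturation, one flag $*\in\mathcal B(\mathbb C)$ is generic for all of them, since this is an open condition at the closed point. Inserting $*$ on the far left gives a chain whose boundary is the cycle. So the complex of sheaves is exact.

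Now apply ${\rm Ext}(-,F)$, and use ${\rm Ext}^p(\mathbb Z[U_J],F)=H^p(U_J,F)$. $\square$

**2. A complex of operators.** For $I\subset J$, let $M(I,J)=K_J\otimes_{K_I}{\rm Diff}(K_I)$ be the space of differential operators $K_I\to K_J$. Put

$$C^r(M)=\prod_{n}\ \bigoplus_{I\subset\{1,\dots,n\},\ |I|=n-r,\ |I|\geq3}M\big(I,\{1,\dots,n\}\big).$$

The differential is $d=d'+d''$. The map $d'$ restricts an operator to functions independent of one point of $I$. The map $d''$ inserts a new point in $J$. The signs are those of the graded commutator with $\sum(-1)^is_i^*$.

**Proposition 4.2.** *One has $H^r(C^\bullet(M))=0$ for $r>0$.*

*Proof.* Let $\mathcal D_I$ be the sheaf of differential operators on $\mathcal B^I$, viewed as a left $\mathcal O$-module and pulled back to $\mathcal B^J$. For all $I\subset J$, including $|I|\le2$, set

$$M_a(I,J)=\varinjlim_{\mathcal E}\ \Gamma\big(U_J,\mathcal D_I\otimes\Lambda^a\mathfrak g\big)^G .$$

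Suppose that $|I|\geq3$ and $\mathcal E$ is large. Then $U_I\to U_I/G$ is a principal bundle. The Spencer complex $\mathcal D_I\otimes\Lambda^\bullet\mathfrak g$ of the diagonal action is a locally free resolution of the pull back of the sheaf of differential operators on $U_I/G$. Since $U_J$ is affine and $G$ is reductive, we get a finite resolution

$$0\to M_{\dim\mathfrak g}(I,J)\to\dots\to M_0(I,J)\to M(I,J)\to0 .$$

It commutes with $d'$ and $d''$. So it suffices to prove the claim for each $C^\bullet(M_a)$.

Let $\widetilde C^\bullet$ be defined like $C^\bullet(M_a)$, but without the condition $|I|\geq3$. For fixed $J$, its $d'$-complex is obtained from the tensor product over $j\in J$ of the two-term complexes

$$\mathcal D_{\{j\}}\to\mathcal O,\qquad P\mapsto P(1).$$

Each of these maps has an equivariant $\mathcal O$-linear section. So the $d'$-complex is exact in positive degrees.

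Take a cocycle of positive degree in $\widetilde C^\bullet$. Its non-zero component with the least $n$ is $d'$-closed, and can be removed by a coboundary. By induction on $n$, we get $H^{>0}(\widetilde C^\bullet)=0$.

The terms with $|I|\le2$ form a subcomplex of $\widetilde C^\bullet$, with quotient $C^\bullet(M_a)$. Filter this subcomplex by $|I|$. The three graded pieces come from the complexes of Lemma 4.1, with $F=\mathcal D_I\otimes\Lambda^a\mathfrak g$, by taking invariants and the limit over saturated $\mathcal E$.

The hypothesis of the lemma holds for $|J|\neq1$, since $U_J$ is affine. For $|J|=1$ it follows from Hesselink's theorem [H], which says that $H^{>0}(\mathcal B,{\rm Sym}^kT_{\mathcal B})=0$ for all $k\geq0$. Taking invariants is exact on rational $G$-modules. So the subcomplex is acyclic, and the proposition follows. $\square$

**3. Proof of Theorem 2.2.** Suppose that we have arranged $s^\hbar_{IJ}=s_{IJ}+\hbar^kD_{IJ}+O(\hbar^{k+1})$. Compatibility with composition says that the operators $D_{IJ}$ with $|J\setminus I|=1$, taken with the usual signs, form a cocycle in $C^1(M)$. By Proposition 4.2 there are operators $A_I$, $|I|\geq3$, such that

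$$D_{IJ}=A_Js_{IJ}-s_{IJ}A_I .$$

Since $D_{IJ}(1)=0$, the functions $A_I(1)$ are compatible with all forgetful maps. Hence they are equal to one constant, and we subtract it. Put $A_I=0$ for $|I|\le2$.

Conjugation by $1+\hbar^kA_I$ removes the term of order $k$. The product of these conjugations over all $k$ converges, and gives $T_I$. For the real version use $T_I\overline T_I$. $\square$

**4. Proof of Corollary 2.3.** Given a representative $f$, take $f^\hbar=Tf$. It remains to find $f$. We use that measurable and continuous cohomology agree, see [M].

Choose a saturated $\mathcal E$ for which $U_3$ is a principal bundle. The proof of Lemma 4.1, with smooth manifolds and smooth functions, shows that $C^\infty(U_\bullet)$ is a resolution of $\mathbb R$. So is its direct summand of skew-symmetric functions. We get a spectral sequence

$$E_1^{p,n}=H^n_c\big(G,C^\infty_{\rm skew}(U_{p+1})\big)\ \Rightarrow\ H_c^{p+n}(G,\mathbb R).$$

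For $p\geq2$ the action is free and proper, so $E_1^{p,n}=0$ for $n>0$.

Let $\mathfrak a$ be the real split Cartan subspace. By Shapiro's lemma, $E_1^{0,n}=H_c^n(B,\mathbb R)=\Lambda^n\mathfrak a^*$. Likewise $E_1^{1,n}$ is the $(-1)$-eigenspace of the longest Weyl element $w_0$ in $\Lambda^n\mathfrak a^*$. The differential between them is $\pm(1-w_0)$, which is onto. So $E_2^{1,n}=0$.

A class of degree $n>0$ restricts on $B$ to a Weyl-invariant element of $\Lambda^n\mathfrak a^*$, and every such element is zero. Hence the class comes from the bottom row. $\square$

## 5 The symbol of the obstruction

In Sections 5–7 we assume that $Q=\sum g_j$, and derive a contradiction.

**1. Symbols.** A *letter* is an irreducible divisor of $\mathcal B^N$, called a holomorphic letter, or the conjugate of one. Residues embed logarithmic forms in the span of the letters. So a symbol of weight $w$ is a linear combination of words of length $w$.

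We use the following standard facts, see [C].

* The symbol is unchanged by analytic continuation, and vanishes in weight $w$ only if the weight is smaller.
* Products of functions correspond to shuffle products of words. The shuffle algebra has no zero divisors.
* Suppose that $\sum r_\alpha\phi_\alpha=0$, where the $\phi_\alpha$ have weight $\le w$ and the $r_\alpha$ are rational in $z$ and $\bar z$. Then $\sum r_\alpha\,\sigma(\phi_\alpha)=0$ in weight $w$.

To see the last fact, treat $z$ and $\bar z$ as independent and take $w$ successive variations of monodromy around letters. This extracts the coefficient of any given word.

Below, all products of words are shuffle products.

**2. Supports.** The *support* of a divisor is the set of flags on which it depends. The support of a word is the union of the supports of its letters.

Let $w\geq1$ be the weight of $f$, and put $\sigma_i=\sigma(f_i)$. Then $\sum\sigma_i=0$. For a permutation $\tau$ of the $N$ flags we have $\tau\sigma_i={\rm sgn}(\tau)\,\sigma_{\tau(i)}$.

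The letters of $\sigma_i$ are $G$-invariant, since $G$ is connected and preserves the finite set of these letters. Each of them depends on at least two flags, since $G$ is transitive on $\mathcal B$.

**Lemma 5.1.** *One has $\sigma_i=\sum_{k\ne i}H_{ik}$, where $H_{ik}=-H_{ki}$, and the words of $H_{ik}$ depend on exactly the flags other than $i$ and $k$.*

*Proof.* A word of $\sigma_i$ omitting two flags besides $i$ is fixed by their transposition, so its coefficient is zero. A word omitting only $i$ occurs in no other $\sigma_k$, so its coefficient is zero too. The relation $\sum\sigma_i=0$ then gives $H_{ik}=-H_{ki}$. $\square$

**3. Arrangements.** We give names to the $N$ flags. An *arrangement* assigns the names bijectively to the positions $1,\dots,N$. It induces two orders $<$ and $\prec$ on the names, and a bivector $\pi$ by (2). The $\sigma_i$ do not depend on the arrangement, up to a common sign.

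Let $F_i$ be $\sigma_i$ with its last tensor factor regarded as a $1$-form. It is a logarithmic form whose coefficients are words of length $w-1$.

**Lemma 5.2.** *For every arrangement,*

$$\sum_{i\prec k}\pi(F_i,F_k)=\sum_j\Theta_j. \tag{4}$$

*Here $\Theta_j$ is a combination of words with rational coefficients, and neither its words nor its coefficients depend on the flag $j$.*

*Proof.* The left side is the symbol of $Q$ in weight $2w-2$.

Choose a generic base point in $\Omega$. Let ${\rm ev}_j$ freeze the $j$-th flag at its base value. Since $Q=\sum g_j$, we have $\prod_j(1-{\rm ev}_j)Q=0$. Expanding the product writes $Q$ as a signed sum of its own restrictions. Each restriction omits a flag, and is a combination of polylogarithms of weight $\le 2w-2$ with rational coefficients.

Taking symbols gives (4) for the original arrangement. This is an algebraic identity on $\mathcal B^N$. Permuting the flags gives it for all arrangements. $\square$

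## 6 A double residue

**1. Two divisors.** For a word $W$ and a flag $j$, let $\deg_jW$ be the number of letters of $W$ which depend on $j$. This is additive under shuffle products.

Some word of $\sigma(f)$ ends in a holomorphic letter, because $f$ is holomorphic or real. Consider all words $W\otimes D$ of $\sigma(f)$ with $D$ holomorphic, and all pairs $x\neq y$ in the support of $D$. Choose them so that

$$e=\deg_xW+\deg_yW$$

is as small as possible. Name the flags so that $W\otimes D$ occurs in $H_{x'y'}$. Let $C$ be the set of the remaining $N-4$ flags.

Put $\tau=(x\,x')(y\,y')$ and $D'=\tau D$. Thus $D$ depends on $x,y$ and some flags of $C$, while $D'$ depends on $x',y'$ and the same flags of $C$.

Choose a smooth point of $D$ where a local equation $a$ has $\mu_x(a)\ne0$ and $\mu_y(a)\ne0$. Setting $x'=x$ and $y'=y$ gives a point $p_0\in D\cap D'$. Put $a'=\tau a$. Near $p_0$, the equations $a=a'=0$ define a smooth connected germ $Z$ of codimension two.

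**Lemma 6.1.** *An irreducible divisor which contains $Z$ and is independent of $x'$ or of $y'$ equals $D$. One which is independent of $x$ or of $y$ equals $D'$.*

*Proof.* Near $p_0$ the equation $a'=0$ can be solved for $x'$. So forgetting $x'$ maps $Z$ onto an open part of $D$. The other three cases are the same. $\square$

**2. The residue.** Take $p\in Z$ generic, so that among the finitely many divisors involved, those passing through $p$ contain $Z$. Complete $a,a'$ to local coordinates, and fix the other coordinates at $p$.

For a rational function $\phi$, let ${\rm Res}\,\phi$ be the coefficient of $a^{-1}a'^{-1}$ in its expansion in $\mathbb C((a'))((a))$. Antiholomorphic variables are treated as constants. In particular, Res kills the contribution of the conjugate bracket.

Note that ${\rm Res}\,\phi=0$ if $\phi$ has no pole along $D$. It also vanishes if $D$ is the only polar divisor of $\phi$ through $p$. By Lemma 6.1 we get

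$${\rm Res}\,\Theta_j=0\qquad\text{for } j\in{\rm supp}\,D\cup\{x',y'\}. \tag{5}$$

For a divisor $E\neq D$ containing $Z$, let $m_E$ be the order of vanishing along $Z$ of its equation $a_E$ restricted to $D$. Thus $m_{D'}=1$. The vector field $\xi=\pi(da,\cdot)$ is tangent to $D$. Hence, on $D$,

$$\frac{\xi(a_E)}{a_E}=m_E\,\frac{\pi(da,da')}{a'}+\text{regular}.$$

Let $P_i$ be the coefficient of the last letter $D$ in $\sigma_i$. Let $P'_k$ be the sum over $E$ of $m_E$ times the coefficient of the last letter $E$ in $\sigma_k$. We obtain

$${\rm Res}\sum_{i\prec k}\pi(F_i,F_k)=\pi(da,da')(p)\sum_{i,k}t(i,k)\,P_iP'_k. \tag{6}$$

Here $t$ is skew-symmetric, with $t(i,k)=1$ for $i\prec k$.

**3. The lowest degree.** Grade words by $\deg=\deg_x+\deg_y+\deg_{x'}+\deg_{y'}$.

A word of $P_i$ has degree at least $e$, by the choice of $e$. If it comes from $H_{ik}$ with $\{i,k\}\ne\{x',y'\}$, then it also depends on $x'$ or $y'$, so its degree is larger.

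Therefore the part of degree $e$ in $P_i$ vanishes unless $i\in\{x',y'\}$. It equals some $h\neq0$ for $i=x'$, and $-h$ for $i=y'$. By Lemma 5.1, each word of $h$ depends on every flag of $C\setminus{\rm supp}\,D$.

By Lemma 6.1, each $E\ne D$ containing $Z$ depends on both $x'$ and $y'$. So $P'_{x'}=P'_{y'}=0$, and all words of $P'_k$ have degree at least $e$.

Let $h'_k$ be the part of degree $e$ in $P'_k$. Then $\sum_kh'_k=0$. For $k=x$ and $k=y$, only $E=D'$ contributes, again by Lemma 6.1. Hence

$$h'_x=-h'_y=\tau h\ne0. \tag{7}$$

**Proposition 6.2.** *Fix an arrangement, and regard $\prec$ as a cyclic order. Let $\alpha$ be either of the two open arcs between $x'$ and $y'$. If $\sum_{k\in\alpha}h'_k\ne0$, then $\pi(da,da')=0$ on $Z$.*

*Proof.* The part of degree $2e$ in (6) is

$$\pm2\,\pi(da,da')(p)\cdot h\cdot\sum_{k\in\alpha}h'_k .$$

All its words depend on every flag of $C\setminus{\rm supp}\,D$. By (5), no word of $\sum_j{\rm Res}\,\Theta_j$ has this property. So this expression vanishes by (4). The shuffle algebra has no zero divisors, and $p$ is generic in $Z$. $\square$

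## 7 Proof of Theorems 2.5 and 2.6

**1. Varying the arrangement.** On $Z$ put

$$\rho(i,j)=(\mu_i(a),\mu_j(a'))-(\mu_j(a),\mu_i(a')).$$

Then $\pi(da,da')=\sum_{i<j}\rho(i,j)$, and $\rho$ does not depend on the arrangement.

Since $D$ and $D'$ are invariant, $\sum_j\rho(i,j)=0$. So $\pi(da,da')$ depends only on the cyclic order defined by $<$. Exchanging two cyclic neighbours $i,j$ changes it by $\pm2\rho(i,j)$. Note also that $\rho(x,y)=\rho(x',y')=0$.

**Lemma 7.1.** *One has $(\mu_x(a),\mu_{x'}(a'))=0$ on $Z$.*

*Proof.* Put $x',y,y'$ in three positions which are consecutive for $\prec$. By (7) and Proposition 6.2, $\pi(da,da')=0$ however the other $N-3$ flags are placed.

Since $N-3\geq4$, two of the remaining positions are cyclic neighbours for $<$. Exchanging their occupants shows that $\rho$ vanishes on all pairs from $\{x\}\cup C$. Our set-up is symmetric under the exchange of $x,x'$ with $y,y'$, and under $\tau$. So $\rho(i,c)=0$ for all $i$ and all $c\in C$.

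Put $\kappa=\rho(x,x')=(\mu_x(a),\mu_{x'}(a'))$. The vanishing of the row sums now gives

$$\rho(x,x')=\rho(y,y')=\kappa,\qquad\rho(x,y')=\rho(y,x')=-\kappa .$$

Thus $\pi(da,da')=\pm2\kappa$ whenever the pairs $\{x,y\}$ and $\{x',y'\}$ interlace in the cyclic order $<$.

There are four positions which have the same cyclic order for $<$ and $\prec$, up to reversal. Indeed, cut both cycles at one position. At least five positions remain, and by the Erdős–Szekeres theorem three of them form a monotone sequence.

Put $x',y'$ at two opposite positions of this quadruple. Put $x,y$ at the other two, in both possible ways, keeping $C$ fixed. The two sums $\sum_{k\in\alpha}h'_k$ differ by $h'_x-h'_y\neq0$. So one of them is non-zero, and Proposition 6.2 gives $\kappa=0$. $\square$

**2. End of the proof of Theorem 2.6.** Fix the flags of $C$ at their values at $p_0$. The equation $a=0$ defines a smooth hypersurface germ $S$ in the space $\mathcal B^2$ of pairs $(x,y)$. For $s=(x,y)\in S$, put

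$$\nu(s)=\mu_x(a)(s)\in\mathfrak n_x\setminus\{0\}.$$

Let $\mathfrak h\subset\mathfrak g$ be the span of these vectors. Lemma 7.1 says that $(\nu(s),\nu(s'))=0$ for all $s,s'\in S$. So $\mathfrak h\subset\mathfrak h^\perp$.

The space $\mathfrak h^\perp$ consists of those $\eta\in\mathfrak g$ whose action on the first factor is tangent to $S$. It is therefore a Lie subalgebra. By invariance of the Killing form, $[\mathfrak h^\perp,\mathfrak h]\subset\mathfrak h$.

Hence $\mathfrak h$ is a subalgebra on which the Killing form of $\mathfrak g$ vanishes. By Cartan's criterion it is solvable, so it lies in a Borel subalgebra $\mathfrak b$.

Since $\mu_y(a)\ne0$, the projection $(x,y)\mapsto x$ is open on $S$. So there is $s\in S$ whose flag $x$ is opposite to $\mathfrak b$. Then $\nu(s)\in\mathfrak n_x\cap\mathfrak b=0$, a contradiction. $\square$

**3. Proof of Theorem 2.5.** Suppose that $L_1,\dots,L_N$ is a multiplicative deformation of $f$. Conjugate the quantization by the operators $T_I$ of Theorem 2.2. Only finitely many orders in $\hbar$ will be used, so we may shrink $\Omega$ to avoid their poles.

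The leading terms of the $L_i$ and of the commutator do not change. The forgetful maps become the classical ones. So every coefficient of the $i$-th factor is now independent of the $i$-th flag. The relation reads

$$\sum_iL_i+\frac12\sum_{i\prec k}[L_i,L_k]_\star+\dots=\text{const}.$$

In case (a), the coefficient of $\hbar^m$ says that $\sum f_i$ is constant. Double commutators are $O(\hbar^{3m+2})$. So the coefficient of $\hbar^{2m+1}$ expresses $Q$ as a sum of functions, each omitting one flag.

In case (b), the coefficients of $\varepsilon\hbar^m$ and $\varepsilon^2\hbar^{2m+1}$ give the same two conclusions. Both cases contradict Theorem 2.6. $\square$

## 8 Quantum polylogarithm relations: conclusion

1. Linear functional equations for polylogarithms on configurations of flags survive formal quantization, in every weight and for every $G$. Their exponentiation is exceptional: among non-constant skew-symmetric polylogarithms, it is impossible for relations with seven or more terms.

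2. The proof shows why the pentagon escapes. The last step of Lemma 7.1 needs four points ordered alike on the polygon and in the product. For $N=5$, the order in (1) is that of the pentagram, which has no such quadruple. For $N\geq7$ every order has one.

3. The natural form of the conjecture for $d\geq3$ is therefore additive. It remains to construct the cocycles of Corollary 2.3 for a numerical value of $q$, and to find whether they can be expressed through the quantum polylogarithms of [G26].
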